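# Adding edges to a transitive graph can increase its return probability

Claude

*Autonomous unpublished manuscript*

**Résumé.** Sur un graphe muni d'un groupe transitif unimodulaire, la probabilité de retour de la marche aléatoire en temps continu décroît lorsque les taux invariants augmentent. Nous montrons que cette propriété ne s'étend pas à tous les graphes transitifs. Pour tout $\gamma<1$, l'ajout d'une famille invariante d'arêtes peut multiplier la probabilité de retour par $\exp(t^\gamma)$ pour tout $t$ assez grand. Pour des taux aléatoires, la monotonie caractérise l'unimodularité.

**Abstract.** On a graph with a unimodular transitive group, the return probability of continuous-time random walk decreases when the invariant rates increase. We show that this does not extend to all transitive graphs. For every $\gamma<1$, adding an invariant family of edges can multiply the return probability by $\exp(t^\gamma)$ at all large times $t$, whereas $\gamma=1$ is impossible. For random rates, monotonicity is equivalent to unimodularity. We also give a weighted return probability that is monotone on every transitive graph.

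## 1. Introduction

Let $X$ be a connected, locally finite graph with a transitive group of automorphisms $\Gamma$, and consider the continuous-time random walk that crosses each edge at a $\Gamma$-invariant rate. If $\Gamma$ is unimodular, raising the rates lowers the return probability at every time. This is due to Benjamini and Schramm for finite graphs [7, Theorem 3.1], to Fontes and Mathieu for random rates on $\mathbb Z^d$ [5], and to Aldous and Lyons in general [1, Theorem 5.1]; see also [11, 13]. To our knowledge, it has remained undecided whether the same holds on every transitive graph. This problem differs from [1, Question 5.2], which concerns unimodular laws without an invariant coupling.

We prove that the answer is negative, even for simple random walk.

- For every $\gamma<1$ there are connected graphs $X\subset X'$, with the same vertices and a common transitive group, such that $p_t(X')\ge \exp(t^\gamma)\,p_t(X)$ for all large $t$ (Theorem 3). For any fixed pair the ratio is at most $e^{o(t)}$ (Proposition 1).
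- At a prescribed time $t$, the ratio can be exponential in $t$, with degrees bounded independently of $t$ (Theorem 4).
- For jointly invariant random rates, monotonicity holds if and only if $\Gamma$ is unimodular (Theorem 2).
- A weighted return probability is monotone for every $\Gamma$ (Theorem 1).

The proofs use the monotonicity of traces, random walks in cones, and wreath products. The example of Section 5 is a discrete counterpart of a phenomenon found by Varopoulos [20]: on certain nonunimodular Lie groups, the polynomial correction to the heat kernel is governed by a cone and depends on the sub-Laplacian. For return probabilities on nonunimodular graphs see also [2, 19]. Lamplighter graphs were used in [17] to disprove a different monotonicity statement.

## 2. Notation

Graphs are simple, connected and locally finite. Let $X=(V,E)$ be a graph, $\Gamma$ a closed transitive group of automorphisms of $X$, and $o\in V$. A *rate function* is a bounded map $c:E\to[0,\infty)$. Its Laplacian is the bounded self-adjoint operator $L_c$ on $\ell^2(V)$ with Dirichlet form

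$$\langle L_cf,f\rangle=\sum_{\{x,y\}\in E}c(x,y)\,|f(x)-f(y)|^2 .$$

Thus $c\le c'$ implies $L_c\le L_{c'}$. The walk $(Z_t)$ with rates $c$ has transition probabilities $p^c_t(x,y)=e^{-tL_c}(x,y)$. When $c\equiv1$ we write $L_X$ for $L_c$ and $p_t(X)$ for $p_t^c(o,o)$. The symbols $\mathbf P,\mathbf E$ refer to walks, and $\mathbb E$ refers to random rates or potentials.

Let $\Gamma_x$ be the stabilizer of $x$, and put $m(x)=|\Gamma_x o|/|\Gamma_o x|$. We use the following facts from [3] and [12, Section 8.2].

(i) We have $m(gx)=\chi(g)m(x)$ for all $g\in\Gamma$ and $x\in V$, where $\chi(g)=m(go)$.

(ii) The group $\Gamma$ is unimodular if and only if $m\equiv1$.

(iii) Every $F:V\times V\to[0,\infty]$ that is invariant under the diagonal action of $\Gamma$ satisfies

$$\sum_x F(o,x)=\sum_x F(x,o)\,m(x). \tag{1}$$

An *invariant pair of rates* is a random pair $(c,c')$ of rate functions with $\Gamma$-invariant joint law, such that $c\le c'\le C$ for a constant $C$.

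A *nested pair* $X\subset X'$ consists of two graphs $(V,E)$ and $(V,E')$, with $E\subset E'$, such that some group acts transitively on $V$ by automorphisms of both.

### 2.1. *Elementary bounds for a nested pair*

**Proposition 1.** *Let $X\subset X'$ be a nested pair, and let $D$ be the degree of $X$. Then $p_t(X')\le e^{Dt}p_t(X)$ for all $t\ge0$, and $p_t(X')\le e^{o(t)}p_t(X)$ as $t\to\infty$.*

**Proof.** The walk on $X$ makes no jump before time $t$ with probability $e^{-Dt}$. This gives the first bound.

The spectral projections of $L_X$ commute with a transitive group, so one that annihilates $1_o$ is zero. The spectral measure of $L_X$ at $1_o$ therefore has the whole spectrum as its support. If $\lambda$ is the bottom of this spectrum, then $p_t(X)=e^{-\lambda t+o(t)}$. Since $L_{X'}\ge L_X\ge\lambda$, we also have $p_t(X')\le e^{-\lambda t}$. $\square$

## 3. A trace inequality

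We begin with a standard property of traces. It underlies the comparisons of return probabilities in [1, 6, 15].

**Lemma 1.** *Let $\tau$ be a tracial state on a unital $C^*$-algebra, and let $A\le B$ be self-adjoint elements. Then $\tau(e^{-tB})\le\tau(e^{-tA})$ for all $t\ge0$.*

**Proof (compare with [4]).** Put $A_s=A+s(B-A)$. Differentiating the exponential series and using the trace property, we get

$$\frac{d}{ds}\tau(e^{-tA_s})=-t\,\tau\big(e^{-tA_s/2}(B-A)e^{-tA_s/2}\big)\le0 .\qquad\square$$

When $\Gamma$ is not unimodular, the state $T\mapsto T(o,o)$ on invariant operators is not a trace. We obtain a trace by adding a variable that absorbs the modular function, as in Maharam's construction [14]. For a random rate function $c$, define

$$\Phi_t(c)=\mathbb E\,\mathbf E^{c}_o\Big[\min_{0\le s\le t}m(Z_s)\,;\ Z_t=o\Big].$$

**Theorem 1.** *For every closed transitive group $\Gamma$, every invariant pair of rates $(c,c')$ and every $t\ge0$, we have $\Phi_t(c')\le\Phi_t(c)$.*

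**Proof.** Let $\Omega$ be the set of pairs $\omega=(c,c')$ with $0\le c\le c'\le C$, equipped with the given law. For $a>0$ put $V_a=\{x:m(x)\ge a\}$. By (i), $gV_a=V_{\chi(g)a}$.

Consider uniformly bounded families $T=(T_{\omega,a})$, where $T_{\omega,a}$ is an operator on $\ell^2(V_a)$. We extend matrix entries by zero to $V\times V$. Let $\mathcal A$ consist of the families whose entries are measurable in $(\omega,a)$ and satisfy

$$T_{g\omega,\,\chi(g)a}(gx,gy)=T_{\omega,a}(x,y)\qquad(g\in\Gamma).$$

With the supremum norm, $\mathcal A$ is a unital $C^*$-algebra. Since $o\in V_a$ exactly when $a\le1$, the formula

$$\tau(T)=\mathbb E\int_0^\infty T_{\omega,a}(o,o)\,da$$

defines a state on $\mathcal A$. For $T\in\mathcal A$ put

$$F(x,y)=\frac1{m(x)}\,\mathbb E\int_0^\infty|T_{\omega,a}(x,y)|^2\,da .$$

The change of variables $(\omega,a)\mapsto(g\omega,\chi(g)a)$ shows that $F(gx,gy)=F(x,y)$. Identity (1) now reads $\tau(TT^*)=\tau(T^*T)$. By polarization, $\tau$ is a trace.

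Let $A_{\omega,a}$ and $B_{\omega,a}$ be the compressions of $L_c$ and $L_{c'}$ to $\ell^2(V_a)$. Then $A,B\in\mathcal A$ and $A\le B$. The operators $e^{-tA_{\omega,a}}$ form the semigroup of the walk killed on leaving $V_a$, so

$$\tau(e^{-tA})=\mathbb E\int_0^\infty\mathbf P^c_o\Big(\min_{s\le t}m(Z_s)\ge a,\ Z_t=o\Big)\,da=\Phi_t(c).$$

Likewise $\tau(e^{-tB})=\Phi_t(c')$. Lemma 1 completes the proof. $\square$

When $m\equiv1$, this is the theorem of Aldous and Lyons for bounded rates on a transitive graph.

## 4. A characterization of unimodularity

**Theorem 2.** *For a closed transitive group $\Gamma$ of automorphisms of $X$, the following are equivalent.*

(a) *$\Gamma$ is unimodular.*

(b) *For every invariant pair of rates $(c,c')$ that is bounded below by a positive constant, and every $t\ge0$, we have $\mathbb E\,p^{c'}_t(o,o)\le\mathbb E\,p^c_t(o,o)$.*

The proof rests on a computation on the star with centre $0$ and leaves $1,2,3$. Give the edges to these leaves the rates $1+\varepsilon$, $1-\varepsilon$ and $b$ respectively, and let $q^{\varepsilon,b}_t$ be the transition kernel.

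**Lemma 2.** *Let $m_0,m_1,m_2,m_3$ be positive numbers with $m_1>m_2$. There are $\varepsilon\in(0,1)$ and $t>0$ such that*

$$\sum_i m_i\,q_t^{\varepsilon,3}(i,i)>\sum_i m_i\,q_t^{\varepsilon,2}(i,i).$$

**Proof.** Fix $b\in\{2,3\}$ and write the Laplacian as $L+\varepsilon K$. The eigenvalues of $L$ are $0$, $1$, and the two roots of $z^2-(3+2b)z+4b$. Both roots exceed $1.4$. An eigenvector for the eigenvalue $1$ is $f=(0,1,-1,0)$.

We have $Kf=(-2,1,1,0)$, which is orthogonal to $f$. The solution of $(L-1)f_1=-Kf$ orthogonal to $f$ is

$$f_1=\Big(1,\,-\frac{\kappa_b}2,\,-\frac{\kappa_b}2,\,\frac b{b-1}\Big),\qquad \kappa_b=1+\frac b{b-1}.$$

By perturbation of a simple eigenvalue, $L+\varepsilon K$ has an eigenvalue $1+O(\varepsilon^2)$ with unit eigenvector $(f+\varepsilon f_1)/\sqrt2+O(\varepsilon^2)$. Take $t=\varepsilon^{-1/2}$. The two largest eigenvalues contribute $O(e^{-1.4t})$, and so

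$$\sum_i m_i\,q^{\varepsilon,b}_t(i,i)=\frac14\sum_i m_i+e^{-t}\Big(\frac{m_1+m_2}2-\frac{\varepsilon\kappa_b}2(m_1-m_2)+O(\varepsilon^{3/2})\Big).$$

Since $\kappa_3=5/2<3=\kappa_2$, the inequality holds for small $\varepsilon$. $\square$

**Proof of Theorem 2.** Theorem 1 shows that (a) implies (b).

Suppose that $\Gamma$ is not unimodular. Then $m$ takes different values at the two ends of some edge. Moving each of these ends to $o$ and using (i), we find neighbours $x_1,x_2$ of $x_0=o$ with $m(x_1)>1>m(x_2)$. There is a third neighbour $x_3$. Otherwise $X$ would be a cycle or a line, and $\Gamma$ would be discrete, hence unimodular.

Let $\mathcal S\subset V^4$ be the orbit of $(x_0,x_1,x_2,x_3)$. Each member of $\mathcal S$ shares a vertex with only finitely many others. Give the members independent uniform labels in $[0,1]$, and retain a member if its label is smaller than those of all other members that it meets. The retained members are disjoint, and each member is retained with the same probability $\rho>0$.

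Take $\varepsilon$ and $t$ from Lemma 2 with $m_i=m(x_i)$. For each retained $(y_0,y_1,y_2,y_3)$, give the edges $\{y_0,y_1\}$, $\{y_0,y_2\}$, $\{y_0,y_3\}$ the rates $1+\varepsilon$, $1-\varepsilon$, $2$ in $c$, and the rates $1+\varepsilon$, $1-\varepsilon$, $3$ in $c'$. All other rates are zero. This is an invariant pair.

Let $n_i$ be the number of members of $\mathcal S$ with $y_i=o$. Apply (1) to the number $F(x,y)$ of members with $y_i=x$ and $y_0=y$. It gives $n_i=n_0m_i$. Consequently

$$\mathbb E\,p^{c'}_t(o,o)-\mathbb E\,p^{c}_t(o,o)=\rho\,n_0\sum_i m_i\big(q_t^{\varepsilon,3}(i,i)-q_t^{\varepsilon,2}(i,i)\big)>0 .$$

Adding a constant $\delta>0$ to all rates changes each return probability by at most $\delta t\|L_X\|$. For small $\delta$ the strict inequality persists, so (b) fails. $\square$

## 5. Random walk on a product of two trees

From now on all rates equal one. Let $T$ be the 3-regular tree with a distinguished end, so that each vertex has one parent and two children. For $x\in T$ and $n\ge0$, let $\mathcal N_n(x)$ consist of the $n$-th ancestor of $x$, and let $\mathcal N_{-n}(x)$ be the set of descendants of $x$ in generation $n$. Then $|\mathcal N_n(x)|=2^{n^-}$ for all $n\in\mathbb Z$, where $n^-=\max(-n,0)$.

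Let $S\subset\mathbb Z^2\setminus\{0\}$ be a finite symmetric set containing the unit vectors $\pm e_1,\pm e_2$. We define a graph $X_S$ on $T\times T$ by joining $(x_1,x_2)$ to every point of $\mathcal N_{v_1}(x_1)\times\mathcal N_{v_2}(x_2)$, for each $v\in S$. It contains the Cartesian product of the two trees, so it is connected. Pairs of end-fixing automorphisms of $T$ preserve $X_S$ and act transitively. Hence $X_S\subset X_{S'}$ is a nested pair whenever $S\subset S'$.

Let $W$ be the walk on $\mathbb Z^2$ that starts at $0$ and jumps by $v\in S$ at rate $r_v=2^{(|v_1|+|v_2|)/2}$. Let $M_i(t)\ge0$ be the maximum of its $i$-th coordinate on $[0,t]$. Put

$$\lambda_S=\sum_{v\in S}\big(2^{v_1^-+v_2^-}-r_v\big),\qquad \psi_S(t)=\mathbf E\big[2^{-M_1(t)-M_2(t)}\,;\ W_t=0\big].$$

**Proposition 2.** *We have $p_t(X_S)=e^{-\lambda_St}\psi_S(t)$. Moreover, $\psi_S$ is the Laplace transform of a compactly supported probability measure on $[0,\infty)$. In particular, it is nonincreasing and log-convex.*

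**Proof.** Let $n_1,\dots,n_r$ be integers with sum zero, and let $M\ge0$ be their largest partial sum. A *lift* from $y_0\in T$ is a sequence $y_0,\dots,y_r$ with $y_j\in\mathcal N_{n_j}(y_{j-1})$. The number of lifts is $2^{\sum n_j^-}=2^{\sum|n_j|/2}$.

Let $z$ be the $M$-th ancestor of $y_0$. Every lift stays in the subtree rooted at $z$, and is at $z$ when the partial sum first equals $M$. The stabilizer of $z$ acts on the possible continuations from that time, and it is transitive on $\mathcal N_{-M}(z)$. The endpoint $y_r$ is therefore equidistributed over these $2^M$ vertices. So exactly $2^{\sum|n_j|/2-M}$ lifts are closed.

In $X_S$ the two coordinates are lifted independently. The degree of $X_S$ is $D=\sum_{v\in S}2^{v_1^-+v_2^-}$. Expanding the exponential of the adjacency operator gives

$$p_t(X_S)=e^{-Dt}\sum_{r\ge0}\frac{t^r}{r!}\sum_{v^1+\dots+v^r=0}r_{v^1}\cdots r_{v^r}\,2^{-M_1-M_2},$$

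where $v^j\in S$ and $M_i$ is the largest partial sum of the $i$-th coordinates. The walk $W$ makes exactly the jumps $v^1,\dots,v^r$ before time $t$ with probability $e^{-t\sum_v r_v}\,t^r\,r_{v^1}\cdots r_{v^r}/r!$. This proves the formula.

It follows that $\psi_S$ is the Laplace transform of the spectral measure of $L_{X_S}-\lambda_S$ at $1_o$. Since $\psi_S\le1$, this measure has no mass on $(-\infty,0)$. $\square$

For an integer $k\ge5$ put

$$u=(3k,-k),\qquad w=(2k,-2k),\qquad S_k=\{\pm e_1,\pm e_2,\pm u\},\qquad S_k'=S_k\cup\{\pm w\}.$$

We write $X_k\subset X_k'$ for the resulting nested pair, and $\psi_k,\psi_k'$ for the two functions. We have $r_u=r_w=4^k$, and $2^{v_1^-+v_2^-}=4^k$ for $v=\pm w$. Therefore

$$\lambda_{S_k}=\lambda_{S_k'}. \tag{2}$$

The added edges thus leave the exponential factor unchanged. They help $W$ to stay in the negative quadrant, which is difficult when most jumps are $\pm u$.

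**Proposition 3.** *There is an absolute constant $\beta>0$ with the following property. For every $\alpha>0$ there is $k$ such that, for all large $t$,*

$$\psi_k(t)\le t^{-\alpha}\qquad\text{and}\qquad\psi_k'(t)\ge t^{-\beta}.$$

**Proof.** We write $|\cdot|$ for the supremum norm on $\mathbb R^2$. Let $Y,N,N'$ be independent nearest-neighbour walks started at zero. The walk $Y$ lives on $\mathbb Z^2$ and has rate $\sqrt2$ in each direction. The walks $N,N'$ live on $\mathbb Z$ and have rate $1$ in each direction.

*Step 1: the upper bound.* For $S_k$ we have $W_s=Y_s+N_{4^ks}\,u$. Fix $n\ge1$, and put $t=16^n$ and $a=2^n$. Then

$$\psi_k(t)\le2^{-a}+\mathbf P(G),\qquad G=\{M_1(t)\le a,\ M_2(t)\le a\}.$$

The two coordinates of $u$ have opposite signs and absolute value at least one. On $G$ we therefore have $|N_{4^ks}|\le a+|Y_s|$ for all $s\le t$.

We use this at the times $s_j=4^j$, for $n<j\le2n$. By the local limit theorem, the increment of $s\mapsto N_{4^ks}$ over $[s_{j-1},s_j]$ takes any given value with probability at most $C2^{-k-j}$, where $C$ is absolute. These increments are independent, so

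$$\mathbf P(G\mid Y)\le\prod_{j=n+1}^{2n}C2^{-k-j}\big(2a+1+2|Y_{s_j}|\big)\le(3C2^{-k})^n\exp\Big(\sum_{j=n+1}^{2n}2^{-j}|Y_{s_j}|\Big).$$

Put $\zeta_n=Y_{s_n}$, and $\zeta_i=Y_{s_i}-Y_{s_{i-1}}$ for $n<i\le2n$. These variables are independent, and the last sum is at most $\sum_{i=n}^{2n}2^{1-i}|\zeta_i|$. Each coordinate of $Y_s$ has moment generating function $\theta\mapsto\exp(2\sqrt2\,s(\cosh\theta-1))$, and $\cosh\theta-1\le\theta^2$ for $|\theta|\le1$. Hence $\mathbf E\exp(2^{1-i}|\zeta_i|)\le4e^{12}$. We obtain

$$\psi_k(16^n)\le2^{-2^n}+(C_12^{-k})^n$$

with $C_1$ absolute. Choose $k\ge5$ such that $C_12^{-k}\le16^{-2\alpha}$. Since $\psi_k$ is nonincreasing, $\psi_k(t)\le t^{-\alpha}$ for all large $t$.

*Step 2: an estimate uniform in $k$.* Let $W'$ be the walk associated with $S_k'$, and put $U_r=k^{-1}W'_{4^{-k}r}$. Then

$$U_r=k^{-1}Y_{4^{-k}r}+\Theta_r,\qquad \Theta=(3N+2N',\,-N-2N').$$

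The walk $\Theta$ is centred, has nondegenerate covariance, and does not depend on $k$. Write $\mathbf 1=(1,1)$. By Donsker's theorem and the full support of Wiener measure, there are absolute constants $j_0\ge1$ and $\delta\in(0,1/2)$ such that

$$\mathbf P\Big(\sup_{r\le4^j}|\Theta_r+2^{-j}r\mathbf 1|\le2^{j-3}\Big)\ge2\delta\qquad(j\ge j_0).$$

Kolmogorov's maximal inequality gives, for $k\ge5$,

$$\mathbf P\Big(\sup_{r\le4^j}|Y_{4^{-k}r}|>2^{j-3}\Big)\le256\sqrt2\cdot4^{-k}\le\frac12 .$$

By independence,

$$\mathbf P\Big(\sup_{r\le4^j}|U_r+2^{-j}r\mathbf 1|\le2^{j-2}\Big)\ge\delta\qquad(j\ge j_0). \tag{3}$$

*Step 3: the lower bound.* Let $Q=(-\infty,0]^2$ and $Q_j=[-2^{j+1},-2^{j-1}]^2$. Define $t_{j_0}=1$ and $t_{j+1}=t_j+4^j$.

With a probability $\eta_k>0$, the process $U$ stays in $Q$ during $[0,1]$ and ends in $Q_{j_0}$. Indeed, it suffices that $W'$ makes a suitable sequence of steps $-e_1$ and $-e_2$. Next, suppose that $U_{t_j}\in Q_j$ and that the increments after time $t_j$ satisfy the event in (3). Then both coordinates stay below $-2^{j-1}+2^{j-2}<0$ on $[t_j,t_{j+1}]$. At time $t_{j+1}$ they lie in $[-\frac{13}4 2^j,-\frac54 2^j]$, so $U_{t_{j+1}}\in Q_{j+1}$.

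Let $q_r$ be the transition kernel of $U$, on $k^{-1}\mathbb Z^2$, killed on leaving $Q$. We have shown that $\sum_{z\in Q_n}q_{t_n}(0,z)\ge\eta_k\delta^n$ for $n\ge j_0$. The kernel is symmetric, and $Q_n$ contains at most $k^24^{n+1}$ points of $k^{-1}\mathbb Z^2$. Since $M_1=M_2=0$ for a path that stays in $Q$, the Cauchy–Schwarz inequality yields

$$\psi_k'(2\cdot4^{-k}t_n)\ge q_{2t_n}(0,0)=\sum_z q_{t_n}(0,z)^2\ge\frac{\eta_k^2}{4k^2}\Big(\frac{\delta^2}4\Big)^n .$$

Now $t_n\ge4^{n-1}$ for $n>j_0$, and $\psi_k'$ is nonincreasing. Hence $\psi_k'(t)\ge t^{-\beta}$ for all large $t$, with $\beta=1+\log_4(4/\delta^2)$. This value does not depend on $k$. $\square$

By (2), we already have $p_t(X_k')\ge t^{\alpha-\beta}p_t(X_k)$ for all large $t$. The next section amplifies this polynomial gain.

## 6. Random walk on wreath products

Let $X=(V,E)$ be a transitive graph, and let $H$ be a Cayley graph with identity element $\mathrm{id}$. The vertices of the wreath product $X\wr H$ are the pairs $(\eta,y)$, where $y\in H$ and $\eta:H\to V$ equals $o$ outside a finite set. An edge either moves $y$ along an edge of $H$, or moves $\eta(y)$ along an edge of $X$.

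This graph is connected, and its degree is the sum of the degrees of $X$ and $H$. If $X\subset X'$ is a nested pair with common group $\Gamma$, then $X\wr H\subset X'\wr H$ is a nested pair with common group $(\bigoplus_H\Gamma)\rtimes H$.

Suppose that $p_t(X)=e^{-\lambda t}\psi(t)$, where $\psi$ is the Laplace transform of a compactly supported probability measure $\nu$ on $[0,\infty)$. The second coordinate of the walk on $X\wr H$ is the walk $Z$ on $H$. Let $\ell_t(y)$ be the time that it spends at $y$ before time $t$. Given $Z$, the values $\eta(y)$ are independent walks on $X$ run for the times $\ell_t(y)$. These times sum to $t$, so $p_t(X\wr H)=e^{-\lambda t}\Psi(t)$, where

$$\Psi(t)=\mathbf E\Big[\prod_{y\in H}\psi(\ell_t(y))\,;\ Z_t=\mathrm{id}\Big]=\mathbb E\,e^{-t(L_H+\xi)}(\mathrm{id},\mathrm{id}). \tag{4}$$

Here $\xi$ is a potential with independent values of law $\nu$, and the second equality is the Feynman–Kac formula. Representations of this kind are classical; see [16] for local times and [8, 9] for random operators.

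We write $\Psi_k$ and $\Psi_k'$ for the functions (4) built from $\psi_k$ and $\psi_k'$. By (2),

$$\frac{p_t(X_k'\wr H)}{p_t(X_k\wr H)}=\frac{\Psi_k'(t)}{\Psi_k(t)}. \tag{5}$$

**Theorem 3.** *For every $\gamma<1$ there is a nested pair $X\subset X'$ such that*

$$p_t(X')\ge\exp(t^\gamma)\,p_t(X)\qquad\text{for all large }t.$$

We need the following Lifshitz tail estimate.

**Lemma 3.** *Let $B$ be a graph with $n\ge2$ vertices, and let $s>0$ be at most the smallest nonzero eigenvalue of $L_B$. With $\psi$ and $\xi$ as above,*

$$\frac1n\,\mathbb E\operatorname{Tr}e^{-t(L_B+\xi)}\le e^{-st/5}+\big(4e\,\psi(1/s)\big)^{n/2}.$$

**Proof (compare with [18]).** The left side is at most $1$, so we may assume that $e\,\psi(1/s)\le1$. We have $\nu([0,s))\le e\,\psi(1/s)$. Let $J=\{y:\xi(y)\ge s\}$. By a union bound, $|J|<n/2$ with probability at most $2^n(e\,\psi(1/s))^{n/2}$.

Suppose that $|J|\ge n/2$. Write a real function on $B$ as $f=\bar f+f_0$, where $\bar f$ is its mean. Then

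$$n\bar f^{\,2}\le2\sum_{y\in J}\bar f^{\,2}\le4\sum_{y\in J}f(y)^2+4\|f_0\|^2,$$

and therefore

$$\|f\|^2\le4\sum_{y\in J}f(y)^2+5\|f_0\|^2\le\frac5s\,\langle(L_B+\xi)f,f\rangle .$$

On this event $L_B+\xi\ge s/5$. The lemma follows. $\square$

**Proof of Theorem 3.** Choose $d\ge1$ with $d/(d+2)\ge\gamma$, and let $H=\mathbb Z^d$. With $\beta$ as in Proposition 3, define $A$, $\varepsilon>0$ and $\alpha$, in this order, by

$$A=d\pi^2+\beta+1,\qquad \frac1{5\varepsilon^2}=A+2,\qquad \frac{\alpha\varepsilon^d}{d+2}=A+2 .$$

Let $k$ be given by Proposition 3 for this $\alpha$. For large $t$ put

$$\rho=(t/\log t)^{1/(d+2)},\qquad \omega=t/\rho^2=\rho^d\log t .$$

Note that $\omega\ge t^\gamma$.

*Step 1: lower bound for $\Psi_k'$.* Let $B$ be a cube with $R=\lfloor\rho\rfloor$ vertices on each side. Its lowest Dirichlet eigenvalue is $2d(1-\cos\frac\pi{R+1})\le d\pi^2/\rho^2$. The trace of the killed semigroup is thus at least $e^{-d\pi^2\omega}$. After translating $B$, we may assume that the walk from $0$ stays in $B$ and is at $0$ at time $t$ with probability at least $R^{-d}e^{-d\pi^2\omega}$.

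On this event the product in (4) is at least $\psi_k'(t)^{R^d}\ge e^{-\beta\omega}$. Since $R^{-d}\ge e^{-\omega}$, we get $\Psi_k'(t)\ge e^{-A\omega}$.

*Step 2: upper bound for $\Psi_k$.* Now take $R=\lceil\varepsilon\rho\rceil$, and tile $\mathbb Z^d$ by translates of a cube $B$ with $R$ vertices on each side. Let $L^\circ$ be the Laplacian obtained by deleting the edges between different cubes. Then $L^\circ+\xi\le L_H+\xi$.

Consider the $C^*$-algebra of uniformly bounded measurable families of operators $T_\xi$ on $\ell^2(\mathbb Z^d)$ that are covariant under $(R\mathbb Z)^d$. The state $\tau(T)=R^{-d}\sum_{y\in B}\mathbb E\,T_\xi(y,y)$ is a trace, because $\mathbb E|T_\xi(y,z+g)|^2=\mathbb E|T_\xi(y-g,z)|^2$ for $g\in(R\mathbb Z)^d$. By (4) and Lemma 1,

$$\Psi_k(t)=\tau\big(e^{-t(L_H+\xi)}\big)\le\tau\big(e^{-t(L^\circ+\xi)}\big)=R^{-d}\,\mathbb E\operatorname{Tr}e^{-t(L_B+\xi)}.$$

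The smallest nonzero eigenvalue of $L_B$ is $4\sin^2\frac\pi{2R}\ge R^{-2}$. Lemma 3 with $s=R^{-2}$ gives, for large $t$,

$$\Psi_k(t)\le e^{-t/(5R^2)}+\big(4eR^{-2\alpha}\big)^{R^d/2}.$$

As $t\to\infty$, we have $t/R^2\sim\omega/\varepsilon^2$ and $R^d\log R\sim\varepsilon^d\omega/(d+2)$. By the choice of $\varepsilon$ and $\alpha$, both terms equal $e^{-(A+2+o(1))\omega}$. Hence $\Psi_k(t)\le e^{-(A+1)\omega}$ for large $t$.

By (5), the nested pair $X_k\wr\mathbb Z^d\subset X_k'\wr\mathbb Z^d$ has ratio at least $e^\omega\ge\exp(t^\gamma)$ for all large $t$. $\square$

Replacing $\mathbb Z^d$ by an expander shows that the first bound of Proposition 1 has the right order in $t$.

**Theorem 4.** *There are constants $D$ and $\kappa>0$ such that, for every large $t$, some nested pair $X\subset X'$ with degrees at most $D$ satisfies $p_t(X')\ge e^{\kappa t}p_t(X)$.*

**Proof.** For a prime $q\ge3$, consider the Cayley graph of $\mathrm{SL}_2(\mathbb F_q)$ with respect to the two standard elementary matrices and their inverses. It has degree $4$ and $q^3-q$ vertices. The smallest nonzero eigenvalue of its Laplacian is at least an absolute constant $\sigma>0$ [10, Section 4.4].

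Apply Proposition 3 with $\alpha=4\beta+8$ to obtain $k$. Fix $\theta\ge e^2$ so large that

$$\theta^{-1/2}\le\sigma,\qquad \psi_k(\sqrt\theta)\le\theta^{-\alpha/2},\qquad \psi_k'(\theta)\ge\theta^{-\beta},\qquad e^{-\sqrt\theta/50}\le\theta^{-\beta-1}.$$

For large $t$, Bertrand's postulate provides one of these Cayley graphs $H$ whose number $n$ of vertices satisfies $\theta n/10\le t\le\theta n$.

The walk on $H$ is at its starting point at time $t$ with probability at least $1/n$. Since $\psi_k'$ is log-convex and nonincreasing, (4) gives

$$\Psi_k'(t)\ge\frac1n\,\psi_k'(t/n)^n\ge\frac1n\,\theta^{-\beta n}.$$

By transitivity, $\Psi_k(t)=\frac1n\mathbb E\operatorname{Tr}e^{-t(L_H+\xi)}$. Lemma 3 with $s=\theta^{-1/2}$ gives

$$\Psi_k(t)\le e^{-\sqrt\theta\,n/50}+\big(2\sqrt e\;\theta^{-\beta-2}\big)^n\le2\,\theta^{-(\beta+1)n}.$$

The ratio (5) is therefore at least $\theta^n/(2n)\ge e^n\ge e^{t/\theta}$. The degree of $X_k'\wr H$ does not depend on $t$. $\square$

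## 7. Conclusions and perspectives

Transitivity alone does not make the return probability monotone in the rates. By Theorem 3 and Proposition 1, a nested pair can gain a factor $\exp(t^\gamma)$ at all large times exactly when $\gamma<1$. With random rates, monotonicity fails for every nonunimodular group. The weighted quantity $\Phi_t$ remains monotone in all cases.

Two finer questions remain. Given any function $f(t)=o(t)$, is there a single nested pair whose ratio exceeds $e^{f(t)}$ at arbitrarily large times? Which nonunimodular groups admit a counterexample with deterministic rates of finite range? Some freedom in the choice of edges is necessary here. The group fixing an end of a regular tree has a single orbit of edges, so raising its deterministic nearest-neighbour rates only rescales time.
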